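\documentclass[11pt,amsmath,amssymb,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Causality of periodic G\"odel-type universes in unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The causal structure of rotating universes in unimodular gravity is determined without assuming homogeneity, a particular source, or conservation of energy. We consider stationary four-dimensional spacetimes that are periodic in space, have a net rotation, and satisfy the null energy condition. It is proved that such a universe has a closed timelike curve through every event, unless it is a warped product of three-dimensional anti-de Sitter space over a line. In particular, the presence of dust or of an electromagnetic field at a single event forces causality violation everywhere. For fluids together with free massless scalar fields, the Rebou\c{c}as--Tiomno universe is the only causal solution. The energy diffusion allowed by the unimodular theory enlarges this exception to a family with one free function, and no further.
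\end{abstract}

\maketitle

\section{Introduction}

In general relativity (GR) the cosmological constant $\Lambda$ is a fixed coupling, whose observed value remains unexplained \cite{Weinberg}. In unimodular gravity (UG) the volume element is fixed instead, and $\Lambda$ is no longer a parameter of the theory. If matter is conserved, $\Lambda$ is an integration constant and the classical solutions are those of GR \cite{Ellis,Bengochea}. If conservation is not imposed, $\Lambda$ becomes a function that exchanges energy with matter, a process known as diffusion \cite{Josset}.

Rotating universes provide a natural test of this freedom, since the G\"odel solution \cite{Godel} needs a tuned value of $\Lambda$ and contains closed timelike curves (CTCs). Rebou\c{c}as and Tiomno \cite{RT} showed that the homogeneous G\"odel-type metrics depend on two parameters, $m^2$ and the vorticity $\omega$. They also found that a scalar field supports a causal member, $m^2=4\omega^2$. We call it the RT universe; it is the product $\mathrm{AdS}_3\times\R$ \cite{Rooman}. Studies in modified gravity have mostly remained within this two-parameter family, as in the recent Refs.~\cite{deSouza,Belchior}. Outside it, the null energy condition (NEC) has been used to constrain CTCs in rotationally symmetric $2+1$ spacetimes \cite{Raeymaekers}.

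Raimarda, Santos and Bufalo \cite{RSB} asked whether UG can avoid the causality violation of these models. Starting from the homogeneous metrics with conserved matter, they found non-causal solutions for dust and for a perfect fluid, and a causal one for a fluid plus a scalar field. They also concluded that only the class $m=0$ is consistent in UG, a restriction that we shall see is not needed. Their analysis leaves open what happens for inhomogeneous metrics, for other sources, and in the presence of diffusion, which is where UG can differ from GR.

The purpose of this paper is to answer these three questions together. Homogeneity is replaced by periodicity, so the geometry may vary arbitrarily inside a cell. Rotation is required only on average, and the only assumption on matter is the NEC. We prove that the causal universes in this class are exactly the warped products
\[
g=a(z)^2g_{\mathrm{AdS}_3}+dz^2
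\]
with a periodic warp factor satisfying one differential inequality. All the others have a CTC through every event. To our knowledge this classification is new in GR as well.

The proof builds on two earlier ideas. The first is to produce a null line and apply Galloway's null splitting theorem \cite{Galloway}, by analogy with the Cheeger--Gromoll argument \cite{CG}. The link between null lines and causality is studied in Ref.~\cite{Minguzzi}, and Guti\'errez and Hounnonkpe \cite{GH} combined a timelike Killing field with Galloway's theorem in three dimensions. The second idea is due to Zeghib \cite{Zeghib}: sufficiently many totally geodesic null hypersurfaces, spanning a regular distribution, give a local warped product. What we add is that net rotation forces infinitely many such hypersurfaces through each event. We then use the NEC to obtain a global splitting, with no analyticity or constant-rank assumption.

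Section \ref{sec2} recalls the field equations, and section \ref{sec3} revisits the homogeneous metrics. The classification is stated and proved in section \ref{sec4}. Section \ref{sec5} applies it to specific sources and compares UG with GR. Section \ref{sec6} contains our conclusions.

\section{Unimodular gravity}
\label{sec2}

We use the signature $(-+++)$ and set $8\pi$ times Newton's constant equal to one. All fields are smooth. Varying the Einstein--Hilbert action at fixed volume element gives
\begin{equation}\label{UG}
R_{\mu\nu}-\tfrac14Rg_{\mu\nu}=T_{\mu\nu}-\tfrac14Tg_{\mu\nu}.
\end{equation}
With $\Lambda=(R+T)/4$, this equation and the Bianchi identity become
\begin{equation}\label{diff}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu},\qquad
\nabla^\mu T_{\mu\nu}=\partial_\nu\Lambda .
\end{equation}
Thus GR is recovered when matter is conserved. We do not assume this unless it is stated.

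Whatever $\Lambda(x)$ may be, Eq.~\eqref{UG} gives $\Ric(\ell,\ell)=T(\ell,\ell)$ for every null vector $\ell$. The NEC is therefore the geometric condition
\begin{equation}\label{NEC}
\Ric(\ell,\ell)\ge0\qquad\text{for all null }\ell .
\end{equation}
This is the only consequence of the field equations used in section \ref{sec4}.

The condition $\sqrt{-g}=1$ restricts the coordinates and not the local geometry \cite{Bengochea}. In any chart it is achieved by replacing $x^3$ with $\int\sqrt{-g}\,dx^3$.

\section{Homogeneous G\"odel-type metrics: unimodular gravity vs general relativity}
\label{sec3}

For $m^2\ge0$ and $\omega\ne0$ the homogeneous metrics are \cite{RT}
\begin{equation}\label{GT}
g=-(dt+H\,d\varphi)^2+D^2d\varphi^2+dr^2+dz^2,\qquad H'=2\omega D,\quad D''=m^2D,
\end{equation}
with $H(0)=D(0)=0$ and $D'(0)=1$. Define
\begin{equation}\label{XY}
X+iY=\Big(2\int_0^rD\,dr\Big)^{1/2}e^{i\varphi}.
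\end{equation}
Then $dX\wedge dY=D\,dr\wedge d\varphi$, so $(t,X,Y,z)$ is a global chart with $\sqrt{-g}=1$.

Writing $u=\partial_t$, and $u^\flat$ for the associated one-form, the Ricci tensor is
\begin{equation}\label{RicGT}
\Ric=(2\omega^2-m^2)\,g+(4\omega^2-m^2)\,u^\flat\otimes u^\flat+(m^2-2\omega^2)\,dz^2 .
\end{equation}
For a comoving perfect fluid and a massless scalar $\phi=\epsilon z$, Eq.~\eqref{UG} reduces to
\begin{equation}
\rho+p=4\omega^2-m^2,\qquad \epsilon^2=m^2-2\omega^2,
\end{equation}
and $\Lambda=p-m^2/2$. These are the relations of GR. The whole range $2\omega^2\le m^2\le4\omega^2$, from the G\"odel universe to the RT universe, therefore solves UG with $\rho+p\geq0$.

This is what the general equivalence of the two theories predicts. The restriction to $m=0$ in Ref.~\cite{RSB} arises because $dr^2+dz^2$ is there replaced by $(dr^2+dz^2)/D$. That replacement changes the geometry: the squared vorticity of $\partial_t$ becomes $\omega^2D(r)$.

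By Eq.~\eqref{RicGT}, the NEC holds exactly when $m^2\le4\omega^2$, while CTCs are absent exactly when $m^2\ge4\omega^2$ \cite{RT}. The two conditions meet only at the RT universe. We now show that this rigidity extends far beyond the ansatz \eqref{GT}.

\section{Periodic rotating universes}
\label{sec4}

\subsection{Definitions and main result}
\label{defs}

A \emph{periodic stationary universe} consists of the following data:
\begin{itemize}
\item a connected, simply connected, four-dimensional Lorentzian manifold $(M,g)$;
\item a complete timelike Killing field $K$, which fixes the time orientation;
\item a group $G$ of isometries that preserves $K$, contains its flow, and satisfies $G\cdot C=M$ for some compact set $C$.
\end{itemize}
The group may be continuous or discrete in the spatial directions. A spacetime that is not simply connected is treated by passing to its universal cover, with all lifts of $G$. Set
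\begin{equation}
N^2=-g(K,K),\qquad \theta=-K^\flat/N^2,\qquad F=d\theta .
\end{equation}
The two-form $F$ is proportional to the vorticity of the stationary observers, and its flux measures the Sagnac effect. Metrics with constant $N$ are of G\"odel type in the general sense of Ref.~\cite{Gurses}, but we allow $N$ to vary.

A \emph{clock form} is a closed one-form $\tau$ with $\tau(K)=1$. It is the differential of a global setting of the stationary clocks, and it is automatically invariant under the flow of $K$. We say that the universe has \emph{net rotation} if no clock form is invariant under $G$.

To see what this means, suppose that $M=\R\times S$, $K=\partial_t$ and
\begin{equation}\label{stat}
g=-N^2(dt+A)^2+h,\qquad \theta=dt+A,\qquad F=dA,
\end{equation}
where $N$, $A$ and the Riemannian metric $h$ are defined on $S$. Any diffeomorphism $j$ of $S$ preserving $N$, $h$ and $F$ lifts to an isometry $(t,x)\mapsto(t+\lambda(x),j(x))$, with $d\lambda=A-j^*A$. A clock form $\tau$ corresponds to the primitive $\theta-\tau$ of $F$ on $S$. Hence net rotation means that $F$ has no invariant primitive. It holds in the following cases.

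\begin{enumerate}
\item[(a)] $S$ is the product of a Euclidean or hyperbolic plane with the $z$-line, and $F$ is a nonzero constant multiple of the area form. The symmetries include the orientation-preserving motions of the plane and a translation in $z$. An invariant one-form is then of the form $\beta(z)dz$, which is closed and so is not a primitive of $F$. This covers the metrics \eqref{GT}.

\item[(b)] The symmetries form a discrete group $\Gamma$ acting freely on $S$, the quotient $S/\Gamma$ is closed and oriented, and $F$ has nonzero flux through some closed surface in $S/\Gamma$.

\item[(c)] $\Gamma$ is as in (b), the stationary observers see no energy flux, and the vorticity is nonzero somewhere. The absence of energy flux gives $d(N^3*F)=0$ \cite{Geroch}. Since $\int_{S/\Gamma}F\wedge N^3*F>0$, the form $F$ is not exact on $S/\Gamma$. This covers every rigidly rotating fluid with such a group.
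\end{enumerate}

Let
\begin{equation}\label{g3}
g_3=-(dt+A_0)^2+\gamma,\qquad \gamma=dr^2+\sinh^2\!r\,d\varphi^2,\qquad A_0=(\cosh r-1)\,d\varphi .
\end{equation}
This is the simply connected $\mathrm{AdS}_3$ of curvature $-1/4$.

\medskip
\noindent\textbf{Theorem.} \emph{For a periodic stationary universe with net rotation that satisfies the NEC, exactly one of the following holds.}
\begin{enumerate}
\item[(i)] \emph{Any two events are joined by a future-directed timelike curve. In particular, a CTC passes through every event.}
\item[(ii)] \emph{Up to an isometry and a constant rescaling of $K$, we have $M=\R^4$, $K=\partial_t$ and}
\begin{equation}\label{warp}
g=a(z)^2g_3+dz^2,
\end{equation}
\emph{where $a$ is positive, periodic (possibly constant), and satisfies}
\begin{equation}\label{sigma}
\sigma:=\frac1{2a^2}-2(\log a)''\ge0 .
\end{equation}
\end{enumerate}
\emph{Conversely, every metric in (ii) is a stably causal periodic stationary universe with net rotation that satisfies the NEC. If $N$ is constant, case (ii) is the RT universe.}
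\medskip

The proof occupies the rest of this section. Standard facts on space forms and warped products are taken from Ref.~\cite{ONeill}.

\subsection{Completeness and closed timelike curves}
\label{prelim}

We begin with two facts of a known type \cite{RS,CJ}.

First, $M$ is geodesically complete. The function $N$ and the Riemannian metric $g_R=g+2N^2\theta^2$ are $G$-invariant. Since $G\cdot C=M$, the metric $g_R$ is complete and $N$ lies between two positive constants. Along a geodesic with tangent $v$, both $g(v,v)$ and $g(v,K)$ are constant. Hence $g_R(v,v)=g(v,v)+2g(v,K)^2/N^2$ is bounded, and the geodesic extends indefinitely.

Second, one CTC implies (i). Write $\psi_t$ for the flow of $K$, and $p\ll q$ when $q$ lies in the chronological future $I^+(p)$. The relation ``$p\ll\psi_t(q)$ for some $t$'' is transitive, and it holds for all nearby pairs because $\ll$ is open. By connectedness it holds for all pairs. Thus every orbit of $K$ meets both $I^+(p)$ and $I^-(p)$.

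If $p\ll p$, then $p\ll\psi_{-\varepsilon}(p)$ for some $\varepsilon>0$. Iterating gives $\psi_s(p)\ll\psi_{s'}(p)$ for all $s,s'$. For any events $x,y$ we can choose $s,s'$ with $x\ll\psi_s(p)$ and $\psi_{s'}(p)\ll y$, and so $x\ll y$.

From now on we assume that there are no CTCs, and we derive (ii). By a theorem of Harris \cite{Harris}, a spacetime with no CTCs and with a complete timelike Killing field has the form \eqref{stat} for a manifold $S$. Here $S$ is simply connected, and $h$ is complete because $g_R$ is.

The manifold $S$ is not compact. Otherwise Hodge theory would give a unique coexact primitive of the exact form $F$. By uniqueness it would be $G$-invariant, contrary to net rotation.

\subsection{A totally geodesic null foliation}

A \emph{null line} is an inextendible achronal null geodesic. We first construct one.

Fix $p\in M$. Every orbit of $K$ meets the disjoint sets $I^+(p)$ and $I^-(p)$, so it meets the achronal set $\partial I^+(p)$. Since $S$ is complete and not compact, there are points $q_n\in\partial I^+(p)$ whose $g_R$-distance from $p$ tends to infinity. Each $q_n$ lies on a null geodesic in $\partial I^+(p)$ that either is past inextendible or starts at $p$ (Ref.~\cite{Wald}, Theorem 8.1.6).

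Normalize the tangents $v$ of these geodesics by $g(v,K)=-1$. Their $g_R$-speed is then $\sqrt2/N$, which is bounded. We thus have achronal null segments whose affine lengths tend to infinity. Move their midpoints into $C$ by elements of $G$, and pass to a subsequence along which the tangents at the midpoints converge. The limiting geodesic is complete. It is achronal because $\ll$ is open, so it is a null line.

We now use Galloway's theorem (Ref.~\cite{Galloway}, Theorem 4.1): \emph{in a null geodesically complete spacetime satisfying \eqref{NEC}, every null line is contained in a smooth, achronal, totally geodesic null hypersurface that is closed as a subset.} Call this hypersurface $\Sigma$.

The field $K$ is transverse to $\Sigma$, and by achronality each orbit meets $\Sigma$ at most once. So $\Sigma$ is a graph $t=b(x)$ over an open set $O\subset S$. The condition that it be null reads
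\begin{equation}
|db+A|_h=1/N .
\end{equation}
Consequently $b$ has a finite limit along any smooth path in $S$ that runs inside $O$ up to its endpoint. Since $\Sigma$ is closed, that endpoint belongs to $O$. Hence $O=S$.

Define
\begin{equation}
\T=\{\text{null clock forms whose leaves are totally geodesic}\}.
\end{equation}
The form $d(t-b)$ belongs to $\T$, because its leaves are the hypersurfaces $\psi_t(\Sigma)$. Thus $\T$ is not empty.

\subsection{Net rotation gives infinitely many foliations}

The group $G$ permutes $\T$. If $\T$ were finite, the average of its elements would be a $G$-invariant clock form. Net rotation therefore implies that \emph{$\T$ is infinite}.

Moreover, distinct elements of $\T$ differ at every event. Indeed, suppose that $\tau$ and $\tau'$ agree at $x$. Their leaves through $x$ are totally geodesic, so both coincide near $x$ with $\exp_x(\ker\tau_x)$. The translates of this hypersurface by $\psi_t$ fill a neighbourhood of $x$, and they are leaves of both forms. Since $\tau(K)=\tau'(K)=1$, the forms agree on that neighbourhood. The set where they agree is then open and closed, so $\tau=\tau'$.

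At each event, the vectors $\ell=\tau^\sharp$ with $\tau\in\T$ thus give infinitely many null directions. The hyperplane $\ell^\perp$ is tangent to a totally geodesic hypersurface, so $R(V,\ell)W\in\ell^\perp$ for $V,W\in\ell^\perp$. Equivalently,
\begin{equation}\label{tidal}
g\big(R(V,\ell)\ell,W\big)=0\qquad\text{for all }V,W\in\ell^\perp .
\end{equation}
The trace-free part of Eq.~\eqref{tidal} says that $\ell$ is a principal null direction of the Weyl tensor. A nonzero Weyl tensor has at most four of these, so \emph{the Weyl tensor vanishes}.

The trace of Eq.~\eqref{tidal} gives $\Ric(\ell,\ell)=0$. By the NEC, $\ell$ minimizes the Ricci form on the null cone. Hence $\Ric(\ell,\cdot)$ vanishes on the tangent space $\ell^\perp$ of the cone, and $\ell$ is a Ricci eigenvector. Distinct null directions are never orthogonal, so all these eigenvectors have the same eigenvalue $f$.

Fix three distinct elements $\tau_1,\tau_2,\tau_3\in\T$. At each event the corresponding vectors $\ell_1,\ell_2,\ell_3$ are independent and span a Lorentzian three-space. Let $e$ be its unit normal, which is a global smooth field because $M$ is simply connected. The tensor $\Ric-fg$ annihilates $e^\perp$, and therefore
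\begin{equation}\label{Ricform}
\Ric=f\,g+\sigma\,e^\flat\otimes e^\flat,\qquad \sigma\ge0,
\end{equation}
with $f$ and $\sigma$ smooth. Using $\Ric(\ell,\ell)=0$ once more, we obtain
\begin{equation}\label{perp}
\tau(e)=0\ \text{ for all }\tau\in\T,\qquad\text{on the open set }U=\{\sigma>0\}.
\end{equation}

Finally, $e$ is tangent to the totally geodesic leaves of each $\tau_i$, so $\tau_i(\nabla_ee)=0$. Together with $g(\nabla_ee,e)=0$ this gives $\nabla_ee=0$. Also $\nabla_{\ell_i}\ell_i=0$, since $\tau_i$ is closed and null. By geodesic completeness, the frame $(e,\ell_1,\ell_2,\ell_3)$ consists of complete vector fields.

\subsection{Killing fields of bounded norm on space forms}

We shall need the following elementary fact twice.

\medskip
\noindent\textbf{Lemma.} \emph{Let $L$ be a complete, simply connected Lorentzian manifold of constant curvature $\kappa$ and dimension $n=3$ or $4$. Let $K$ be a timelike Killing field of bounded norm on $L$. Then either $\kappa=0$ and $K$ is parallel, or $n=3$, $\kappa<0$, and $(L,K)$ is $(g_3,\partial_t)$ up to constant rescalings of the metric and of $K$.}
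\medskip

\noindent\emph{Proof.} The space $L$ is Minkowski space, or the universal cover of a quadric $\langle x,x\rangle=1/\kappa$ in a flat space of dimension $n+1$. In both models the null geodesics are straight lines and $K$ is an affine function of $x$. So the squared norm of $K$ is a bounded polynomial along each null geodesic, and is constant there. Null vectors span each tangent space, so it equals a constant $-k<0$.

In the flat case $K=\Omega x+K_0$, with $\Omega$ skew. Constancy of the norm makes the image of $\Omega$ orthogonal to the timelike vector $K_0$, and also null. Hence $\Omega=0$.

On the quadric $K=\Omega x$. By homogeneity $\langle\Omega x,\Omega x\rangle=-k\kappa\langle x,x\rangle$ for all $x$, that is, $\Omega^2=k\kappa\,\mathrm{Id}$. An invertible skew map needs even dimension, so $n=3$. If $\kappa>0$, then $\Omega$ reverses the sign of a form of signature $(1,3)$, which is impossible. If $\kappa<0$, then $\Omega$ is a multiple of an orthogonal complex structure on $\R^{2,2}$. All such structures are conjugate under $O(2,2)$, so the pair $(L,K)$ is unique up to the stated rescalings. The pair $(g_3,\partial_t)$ is one such pair. $\square$
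\medskip

It follows that $U$ is not empty. Otherwise $M$ would be Einstein with zero Weyl tensor, and so of constant curvature. By the Lemma $K$ would be parallel, and $\theta$ would be an invariant clock form.

\subsection{The global warped product}

Let $Z$ be the interior of the set where $\tau(e)=0$ for all $\tau\in\T$. By Eq.~\eqref{perp}, $Z\supset U$. A geodesic tangent to a totally geodesic leaf stays in that leaf, so $Z$ is invariant under the flow $\Phi_z$ of $e$. We first find the geometry on $Z$, and then show that $Z=M$.

\emph{Local structure.} The first step is the argument of Ref.~\cite{Zeghib}. On $Z$, consider the endomorphism $V\mapsto\nabla_Ve$ of $e^\perp$. For each $\tau\in\T$, the field $e$ is tangent to the leaves of $\tau$, so this endomorphism preserves the plane $e^\perp\cap\ker\tau$. Its adjoint therefore has $\ell=\tau^\sharp$ as an eigenvector. Four distinct null directions in $e^\perp$ are in general position, so the endomorphism is a scalar $\chi$:
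\begin{equation}\label{umb}
\nabla e^\flat=\chi\,(g-e^\flat\otimes e^\flat)\qquad\text{on }Z .
\end{equation}
In particular $de^\flat=0$ on $Z$. The contracted Ricci identity applied to Eq.~\eqref{umb} gives
\begin{equation}
\Ric(e,\cdot)=-2\,d\chi-\big(e(\chi)+3\chi^2\big)e^\flat .
\end{equation}
Comparison with Eq.~\eqref{Ricform} yields
\begin{equation}
d\chi=e(\chi)\,e^\flat,\qquad f+\sigma=-3\big(e(\chi)+\chi^2\big).
\end{equation}
The exterior derivative of the first relation shows that $e(\chi)$, like $\chi$, is constant along $e^\perp$. Thus $V(f+\sigma)=0$ for $V\perp e$. The contracted Bianchi identity for Eq.~\eqref{Ricform} gives $V(2f+\sigma)=0$. We conclude that
\begin{equation}\label{const}
V(\chi)=V(\sigma)=0\qquad\text{for }V\perp e,\ \text{on }Z .
\end{equation}

\emph{Global structure.} Let $L$ be a maximal connected leaf of $e^\perp$ in $Z$ through a point of $U$. Along an integral curve of $\ell_i$ starting on $L$, the function $\sigma$ keeps its positive value for as long as the curve is in $Z$. The curve therefore never leaves $U$, and it stays in $L$. So each $\ell_i$ restricts to a complete field on $L$.

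Consider the local diffeomorphism
\begin{equation}
\Psi:\R\times L\to Z,\qquad \Psi(z,x)=\Phi_z(x).
\end{equation}
The flow preserves the closed form $e^\flat$, so $\Psi^*e^\flat=dz$. By Eq.~\eqref{const}, $\chi\circ\Psi$ depends only on $z$. Integrating Eq.~\eqref{umb} then gives
\begin{equation}\label{pull}
\Psi^*g=a(z)^2g_L+dz^2,\qquad a(z)=\exp\int_0^z\chi .
\end{equation}

Since $\tau_i$ is closed and $\tau_i(e)=0$, the form $\Psi^*\tau_i$ is independent of $z$ and has no $dz$ component. Hence $\ell_i$ lifts to $a(z)^{-2}\ell_i|_L$, which is complete on $\R\times L$. The field $e$ lifts to $\partial_z$. The image of $\Psi$ is thus invariant under the flows of the whole frame $(e,\ell_1,\ell_2,\ell_3)$. The orbits of the group generated by these flows are open, so there is only one. Therefore $\Psi$ is onto $M$, and $Z=M$.

Now $e^\flat$ is closed on the simply connected manifold $M$. It is the differential of a function that equals $z$ at $\Psi(z,x)$, and so $\Psi$ is also injective. Hence Eq.~\eqref{pull} describes $M$ globally, and $L$ is simply connected.

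On vectors tangent to $L$, the Ricci tensor of Eq.~\eqref{pull} is $\Ric_L-(aa''+2a'^2)g_L$. By Eq.~\eqref{Ricform}, $g_L$ is Einstein. Being three-dimensional, it has constant curvature $\kappa$.

\subsection{Identification of the leaves}

The field $e$ spans the common kernel of all elements of $\T$, so $G$ preserves $dz$ up to sign. In particular the flow of $K$ preserves $dz$, and $c=dz(K)$ is constant. If $c\ne0$, then $G$ preserves $dz$ itself, because it preserves $K$. In that case $dz/c$ would be an invariant clock form. Hence $c=0$.

So $K$ is tangent to the leaves and commutes with $\partial_z$. It is a $z$-independent Killing field of $g_L$, and
\begin{equation}
N^2=-a(z)^2g_L(K,K).
\end{equation}
Since $N$ lies between positive constants, so do $a$ and $-g_L(K,K)$.

A geodesic of $M$ with affine parameter $\lambda$ projects to a geodesic of $L$ with affine parameter $\int a^{-2}d\lambda$. This integral diverges in both directions, so $L$ is complete and the Lemma applies. In the flat case $\theta=g_L(K,\cdot)/g_L(K,K)$ would be closed, contrary to net rotation. After rescaling $a$ and $K$, we therefore have $g_L=g_3$ and $K=\partial_t$.

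The Ricci tensor of Eq.~\eqref{warp} is given by Eq.~\eqref{Ricform}, with $e=\partial_z$ and
\begin{equation}\label{fs}
f=-\frac1{2a^2}-\frac{a''}{a}-2\frac{a'^2}{a^2},\qquad
\sigma=\frac1{2a^2}-2(\log a)'' .
\end{equation}
So the NEC is equivalent to Eq.~\eqref{sigma}.

The group $G$ acts on the $z$-line by isometries with compact quotient, so it induces a nonzero translation. It also preserves the curvature $-1/(4a^2)$ of the leaves. Hence $a$ is periodic, and (ii) is proved.

For the converse, the metrics in (ii) satisfy the NEC by Eq.~\eqref{fs}, and they belong to case (a) of section \ref{defs}. Since $|A_0|_\gamma=\tanh(r/2)<1$, the gradient of $t$ is everywhere timelike. They are thus stably causal, which also shows that (i) and (ii) exclude each other. Finally, $N$ is a constant multiple of $a$. When it is constant, Eq.~\eqref{warp} is the metric \eqref{GT} with $m=2\omega=1/a$. This completes the proof of the Theorem. $\square$

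\section{Matter sources: unimodular gravity vs general relativity}
\label{sec5}

Consider a periodic stationary universe with net rotation that solves Eq.~\eqref{UG}. Let the source be any finite collection of perfect fluids with $\rho_j+p_j\ge0$, a Maxwell field $\mathcal F$, and minimally coupled scalars $\phi_A$ with arbitrary potentials. The fluids may have any velocities and equations of state, and no component needs to be conserved. For null $\ell$,
\begin{equation}\label{Tll}
T(\ell,\ell)=\sum_j(\rho_j+p_j)\,g(u_j,\ell)^2+|\mathcal F(\ell,\cdot)|^2+\sum_A\big(\ell\phi_A\big)^2 .
\end{equation}
Each term is nonnegative, so the Theorem applies.

In case (ii) we have $T(\ell,\ell)=\sigma\,dz(\ell)^2$. Every term of Eq.~\eqref{Tll} then vanishes on the circle of null directions tangent to $z=\mathrm{const}$. These directions span the tangent space of the leaf, and a nonzero Maxwell field has at most two principal null directions. It follows that a causal solution must have
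\begin{equation}\label{causalmatter}
\rho_j+p_j=0,\qquad \mathcal F=0,\qquad \phi_A=\phi_A(z),\qquad \sum_A\phi_A'^2=\sigma .
\end{equation}

\subsection{Dust, perfect fluids and electromagnetic fields}

By Eq.~\eqref{causalmatter}, if some $\rho_j+p_j$ is positive at a single event, or if $\mathcal F$ is nonzero at a single event, then there is a CTC through every event.

Without scalar fields there is no causal solution at all. Indeed, $\sigma\equiv0$ would give $(\log a)''>0$, which is impossible for periodic $a$. No choice of the diffusion function changes these conclusions.

\subsection{Perfect fluid plus scalar field}

Suppose first that the scalars are massless and satisfy $\Box\phi_A=0$, as free fields do in GR. In case (ii) this gives $\phi_A'=c_A/a^3$. With $q^2=\sum_Ac_A^2$, Eqs.~\eqref{sigma} and \eqref{causalmatter} become
\begin{equation}
(\log a)''=\frac{a^4-2q^2}{4a^6}.
\end{equation}
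At a maximum of $a$ we get $a^4\le2q^2$, and at a minimum $a^4\ge2q^2$. So $a$ is constant, and \emph{the RT universe is the only causal solution}.

With diffusion the result is different. Take any periodic $a$ with $\sigma>0$, for example any $C^2$-small periodic perturbation of a constant. The metric \eqref{warp} then solves Eq.~\eqref{UG} with one massless scalar and
\begin{equation}
\phi=\int\sqrt\sigma\,dz,\qquad
\Lambda=-\frac1{2a^2}-\frac{a''}{a}-2\frac{a'^2}{a^2}.
\end{equation}
Global unimodular coordinates are $t$, the pair $(X,Y)$ of Eq.~\eqref{XY} with $D=\sinh r$, and $\int a^3dz$. These are causal, rotating, generically inhomogeneous solutions with one free function. By the Theorem, diffusion produces no causal geometries outside the family \eqref{warp}. In GR a nonconstant profile could be sourced by a scalar only by adding a potential suited to it, namely $V(\phi)=\Lambda$ up to a constant. Table \ref{tab} summarizes the comparison.

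\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Source & GR (free scalars) & UG with diffusion\\
\hline
dust or perfect fluids & non-causal & non-causal\\
any source above with $\mathcal F\not\equiv0$ & non-causal & non-causal\\
fluids and massless scalars, some $\rho_j+p_j\not\equiv0$ & non-causal & non-causal\\
fluids and massless scalars, all $\rho_j+p_j\equiv0$ & causal only for RT & causal only for Eq.~\eqref{warp}\\
\hline
\end{tabular}
\caption{Causal structure of periodic stationary universes with net rotation. ``Non-causal'' means that a CTC passes through every event.}
\label{tab}
\end{table}

Case (i) also contains many inhomogeneous solutions, and one family of them gives an independent check of the Theorem. For periodic functions $N(z)$ and $a(z)$ with a common period, let
\begin{equation}
g=-N^2(dt+A_0)^2+a^2\gamma+dz^2,\qquad w=\log(N/a).
\end{equation}
The Ricci tensor is diagonal in the obvious orthonormal frame. For comoving dust and a scalar $\phi(z)$, Eq.~\eqref{UG} is equivalent to $\rho=R_{00}+R_{11}$ and $\phi'^2=R_{33}-R_{11}$, that is,
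\begin{align}
\rho&=\frac{(Na^2w')'}{Na^2}+\frac{e^{2w}-1}{a^2},\label{rho}\\
\phi'^2&=\frac{2-e^{2w}}{2a^2}-\frac{a''}{a}-\frac{N''}{N}+\frac{a'^2}{a^2}+\frac{a'N'}{aN}.
\end{align}
Both expressions are positive for constants with $1<N/a<\sqrt2$. They remain positive under $C^2$-small perturbations, so we obtain exact solutions with two free functions.

If $w>0$ at some $z$, the circles there with $\tanh(r/2)>e^{-w}$ are CTCs. If instead $w\le0$ and $\rho\ge0$ everywhere, multiply Eq.~\eqref{rho} by $Na^2$ and integrate over a period. This forces $w\equiv0$, which is case (ii).

\subsection{Role of the hypotheses}

None of the three main hypotheses can simply be dropped.

\begin{itemize}
\item \emph{The NEC.} The metrics \eqref{GT} with $m^2>4\omega^2$ are homogeneous, have net rotation, and are causal.

\item \emph{Net rotation.} In the Einstein static universe take $K=\partial_t+v\xi$, where $\xi$ is a unit Hopf field on $S^3$ and $0<v<1$. The vorticity of $K$ is nowhere zero and the NEC holds strictly, yet the spacetime is causal. Here $dt$ is an invariant clock form.

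\item \emph{Periodicity.} In Eq.~\eqref{GT} take $H'=D$ and $D''=(1-\mu(r))D$, where $\mu\ge0$ is a small bump supported away from the axis. This is the product of a line with one of the $2+1$ dust solutions of Ref.~\cite{Raeymaekers}. It is complete and has constant vorticity. For a unit spatial vector $v$,
\[
\Ric(u+v,u+v)=\mu(1-v_z^2)+\tfrac12v_z^2,
\]
so the NEC holds, strictly where $\mu>0$. Since $\big(e^r(D'-D)\big)'=-\mu De^r$, a small enough bump keeps $D'>D$. Then $D>H$ for $r>0$, and the gradient of $t$ is timelike. An isolated lump of matter can therefore be causal, although matter distributed periodically cannot.
\end{itemize}

\section{Conclusion}
\label{sec6}

We have classified the causal members among all periodic stationary universes with net rotation that satisfy the NEC. They are the warped products \eqref{warp}, and every other universe in the class has a CTC through each event. The proof uses only the trace-free part of the field equations. It therefore applies to GR and to UG, with or without conservation of energy.

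This answers the question of Ref.~\cite{RSB} for a class much larger than the homogeneous one. The unimodular theory admits the G\"odel universe, and it cannot remove the CTCs of a periodic universe with net rotation that contains ordinary matter. Its only effect on causality concerns purely scalar sources, for which diffusion turns the RT universe into a family with one free function.

Our argument relies on stationarity and on exact periodicity. It would be interesting to know whether periodicity can be weakened to statistical homogeneity, and what replaces the classification when the universe expands.

\begin{thebibliography}{99}

\bibitem{Weinberg} S.~Weinberg, ``The cosmological constant problem,'' Rev. Mod. Phys. \textbf{61}, 1 (1989).

\bibitem{Ellis} G.~F.~R.~Ellis, H.~van Elst, J.~Murugan and J.-P.~Uzan, ``On the trace-free Einstein equations as a viable alternative to general relativity,'' Class. Quantum Grav. \textbf{28}, 225007 (2011).

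\bibitem{Bengochea} G.~R.~Bengochea, G.~Le\'on, A.~Perez and D.~Sudarsky, ``A clarification on prevailing misconceptions in unimodular gravity,'' JCAP \textbf{11}, 011 (2023).

\bibitem{Josset} T.~Josset, A.~Perez and D.~Sudarsky, ``Dark energy from violation of energy conservation,'' Phys. Rev. Lett. \textbf{118}, 021102 (2017).

\bibitem{Godel} K.~G\"odel, ``An example of a new type of cosmological solutions of Einstein's field equations of gravitation,'' Rev. Mod. Phys. \textbf{21}, 447 (1949).

\bibitem{RT} M.~J.~Rebou\c{c}as and J.~Tiomno, ``Homogeneity of Riemannian space-times of G\"odel type,'' Phys. Rev. D \textbf{28}, 1251 (1983).

\bibitem{Rooman} M.~Rooman and Ph.~Spindel, ``G\"odel metric as a squashed anti-de Sitter geometry,'' Class. Quantum Grav. \textbf{15}, 3241 (1998).

\bibitem{deSouza} J.~C.~R.~de Souza, A.~F.~Santos and R.~Bufalo, ``Causality violating solutions in curvature-squared gravity,'' arXiv:2605.12076.

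\bibitem{Belchior} F.~M.~Belchior, ``G\"odel-type universes in Lorentz-violating Kalb-Ramond gravity with Ricci- and Riemann-tensor nonminimal couplings,'' arXiv:2608.26472.

\bibitem{Raeymaekers} J.~Raeymaekers, ``Chronology protection in stationary three-dimensional spacetimes,'' arXiv:1106.5098.

\bibitem{RSB} R.~Raimarda, A.~F.~Santos and R.~Bufalo, ``G\"odel-type universes in unimodular gravity,'' arXiv:2506.11717.

\bibitem{Galloway} G.~J.~Galloway, ``Maximum principles for null hypersurfaces and null splitting theorems,'' Ann. Henri Poincar\'e \textbf{1}, 543 (2000), arXiv:math/9909158.

\bibitem{CG} J.~Cheeger and D.~Gromoll, ``The splitting theorem for manifolds of nonnegative Ricci curvature,'' J. Diff. Geom. \textbf{6}, 119 (1971).

\bibitem{Minguzzi} E.~Minguzzi, ``Chronological spacetimes without lightlike lines are stably causal,'' Commun. Math. Phys. \textbf{288}, 801 (2009).

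\bibitem{GH} M.~Guti\'errez and R.~A.~Hounnonkpe, ``Riemannian flow techniques on totally geodesic null hypersurfaces,'' arXiv:2503.02872.

\bibitem{Zeghib} A.~Zeghib, ``Isometry groups and geodesic foliations of Lorentz manifolds. Part II,'' Geom. Funct. Anal. \textbf{9}, 823 (1999), arXiv:dg-ga/9711020, Theorem 3.3.

\bibitem{Gurses} M.~G\"urses, A.~Karasu and \"O.~Sar{\i}o\u{g}lu, ``G\"odel-type metrics in various dimensions,'' Class. Quantum Grav. \textbf{22}, 1527 (2005).

\bibitem{Geroch} R.~Geroch, ``A method for generating solutions of Einstein's equations,'' J. Math. Phys. \textbf{12}, 918 (1971).

\bibitem{ONeill} B.~O'Neill, \emph{Semi-Riemannian Geometry} (Academic Press, 1983), Chapters 7 and 8.

\bibitem{RS} A.~Romero and M.~S\'anchez, ``Completeness of compact Lorentz manifolds admitting a timelike conformal Killing vector field,'' Proc. Amer. Math. Soc. \textbf{123}, 2831 (1995).

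\bibitem{CJ} C.~J.~S.~Clarke and P.~S.~Joshi, ``On reflecting spacetimes,'' Class. Quantum Grav. \textbf{5}, 19 (1988).

\bibitem{Harris} S.~G.~Harris, ``Conformally stationary spacetimes,'' Class. Quantum Grav. \textbf{9}, 1823 (1992); ``Static- and stationary-complete spacetimes: algebraic and causal structures,'' arXiv:1412.7742, Proposition 1.2 and Eq.~(1.1).

\bibitem{Wald} R.~M.~Wald, \emph{General Relativity} (University of Chicago Press, 1984).

\end{thebibliography}
\end{document}
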